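\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lgw}{\longrightarrow}
\newcommand{\wdh}{\widehat}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}
\title{Linear Chevalley estimates by extraction of $p$-th roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short and elementary proof of the linear Chevalley lemma in positive characteristic. The problem is to compare the order of an element $f$ with the order of $\phi(f)$, where $\phi:A\lgw B$ is a homomorphism of local algebras. When $A$ is complete and $\phi$ is injective, C. Chevalley \cite{Ch} showed that the second order is bounded by some function of the first. In characteristic zero, S. Izumi \cite{Iz} showed that an affine function will do exactly when the geometric rank $\grk(\phi)$ is as large as possible. The counterpart in characteristic $p$ is due to G. Rond \cite[Theorem 4.2]{Ro}:

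\medskip
\noindent\textbf{Theorem \ref{main}.}
\textit{Suppose that $\k$ has characteristic $p>0$. For a homomorphism $\phi:A\lgw B$ of local $\k$-algebras, with $\wdh A$ a domain and $B$ regular, the two properties below are equivalent:
\begin{itemize}
\item[i)] $\grk(\phi)=\dim(A)$.
\item[ii)] For some real numbers $a$ and $b$, every non-zero $f\in A$ satisfies $\nu_{B}(\phi(f))\leq a\,\nu_{A}(f)+b$.
\end{itemize}}
\medskip

The hard implication is $i)\Longrightarrow ii)$. In \cite{Ro} it is obtained for regular $A$ from a monomialization algorithm, and is then carried over to singular $A$ by an inequality of D. Rees \cite{Re}. One can also observe that $i)$ makes $\nu:=\nu_B\circ\phi$ a divisorial valuation (if $\dim(A)>0$), and quote the Izumi--Rees theorem \cite{Re}, \cite{H-S}. In both cases the difficulty for singular $A$ lies in the work of Rees, which proceeds by reduction to dimension two, desingularization of surfaces and intersection theory. The extension to Abhyankar valuations by Rond and M. Spivakovsky \cite{R-S} also rests on the Izumi--Rees theorem. M. Moghaddam \cite{Mo} approaches that theorem through the theory of key polynomials.

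We use none of these results. We show that the Frobenius map turns Chevalley's bound into a linear one, and the argument is the same whether $A$ is singular or not. After a change of ground field, comparing two field degrees gives fixed elements $c,e_1,\dots,e_N$ such that every $f\in A$ has an expansion
$$cf=g_1^pe_1+\cdots+g_N^pe_N$$
whose terms do not cancel for $\nu$. One of the $g_i$ then behaves like a $p$-th root of $f$: up to constants, its order is at most $\nu_A(f)/p$ and its value is at least $\nu(f)/p$. So the Chevalley function $\beta$ of $\phi$ satisfies
$$\beta(pn+s)\leq p\,\beta(n+s)+C$$
for some constants $s$ and $C$, and this forces linear growth.

Several ingredients have precedents. Chevalley's lemma has been combined with the Frobenius map in tight closure theory, by M. Hochster and C. Huneke \cite{H-H1}, I. Aberbach \cite{Ab}, and T. Polstra and K. Tucker \cite[Section 5]{P-T}. The equality of degrees in Lemma \ref{roots} expresses that Frobenius has no defect at an Abhyankar valuation, a fact studied by R. Datta and K. E. Smith \cite{D-S}, \cite{Da}. Lemma \ref{field} is a simple variant of the $\Gamma$-construction of \cite{H-H2}. The counting in Section \ref{section-rank} is not new: see \cite[Proposition 2.6]{Ro}, \cite[Section 2]{R-S} and \cite{K-K}. Our contribution is the recursive inequality for $\beta$ and the resulting proof, which we have not found in the literature.

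In Section \ref{section-rank} we read the geometric rank off a Hilbert function. In Section \ref{section-field} we change the ground field, and in Section \ref{section-Chevalley} we prove the theorem. The results of \cite{Ro} on monomialization and on Henselian algebras are not treated here.

\subsection{Terminology}
A \emph{local $\k$-algebra} is a Noetherian local ring $A$ which contains the field $\k$ and whose residue field $A/\m_A$ is finite over $\k$. Homomorphisms are local and $\k$-linear. We put $\nu_A(f):=\sup\{n\mid f\in\m_A^n\}$, which is finite for $f\neq0$ by Krull's intersection theorem. In characteristic $p$, the subring of $p$-th powers of a ring $R$ is written $R^p$.

Throughout, $\phi:A\lgw B$ is a homomorphism of local $\k$-algebras and $B$ is regular, with residue field $\k'$. Thus $\Gr_{\m_B}B$ is a polynomial ring $\k'[y]=\k'[y_1,\dots,y_l]$. We set
$$\nu:=\nu_B\circ\phi,\qquad I_t:=\phi^{-1}(\m_B^t)\supset\m_A^t,$$
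and we attach three non-decreasing functions to $\phi$:
$$H(t):=\dim_\k A/\m_A^t,\qquad h(t):=\dim_\k A/I_t,\qquad \beta(n):=\sup\{\nu(f)\mid \nu_A(f)\leq n\}.$$
The last one is the \emph{Chevalley function}, and it may take the value $+\infty$. Property $ii)$ says that $\beta(n)\leq an+b$ for some $a$, $b$ and all $n$.

We write $u(t)\asymp v(t)$ if $u(t)/v(t)$ stays between two positive constants for $t\geq1$. The Hilbert--Samuel theorem \cite[Theorem 13.4]{Ma} gives $H(t)\asymp t^{\dim(A)}$.

\section{The geometric rank}\label{section-rank}

The function $\nu$ induces a valuation of $\Frac(A/\Ker(\phi))$. Let $\k_\nu$ be its residue field. The following definition is Spivakovsky's (see \cite[Definition 2.1]{Ro}).

\begin{definition}
The \emph{geometric rank} $\grk(\phi)$ is $0$ if $\Ker(\phi)=\m_A$, and is $1+\trdeg_\k\k_\nu$ otherwise.
\end{definition}

For $f\notin\Ker(\phi)$, let $\ini(f)\in\k'[y]$ be the initial form of $\phi(f)$. These forms are the non-zero homogeneous elements of the graded $\k$-algebra
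$$G:=\bigoplus_{t\geq0}I_t/I_{t+1}\subset\k'[y].$$
The subspace $G_{<t}$ of elements of degree less than $t$ has dimension $h(t)$. We put $F:=\Frac(G)$.

\begin{lemma}\label{trdeg}
We have $\trdeg_\k F=\grk(\phi)$.
\end{lemma}

\begin{proof}
If $\Ker(\phi)=\m_A$, then $F=A/\m_A$ is finite over $\k$. Otherwise $G$ contains a homogeneous element $z\neq0$ of degree $e>0$. Sending the class of $f/g$, where $\nu(f)=\nu(g)<\infty$, to $\ini(f)/\ini(g)$ identifies $\k_\nu$ with the subfield of $F$ formed by the quotients of homogeneous elements of equal degree. The element $z$ is transcendental over $\k_\nu$, because its powers have distinct degrees. Every homogeneous $w\in G$, say of degree $j$, is algebraic over $\k_\nu(z)$, because $w^e/z^j\in\k_\nu$.
\end{proof}

\begin{prop}\label{growth}
We have $h(t)\asymp t^{r}$, where $r=\grk(\phi)$.
\end{prop}

\begin{proof}
By Lemma \ref{trdeg}, $G$ contains $r$ algebraically independent homogeneous elements. Let $D$ be an integer larger than the sum of their degrees. The monomials in these elements whose exponents are all less than $t/D$ lie in $G_{<t}$ and are linearly independent. Hence $h(t)\geq(t/D)^r$.

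For the upper bound, let $S\subset\N^l$ be the set of leading exponents of the non-zero elements of $G$, for the lexicographic order. If some elements of $G$ have $\mathbb Q$-linearly independent leading exponents, then distinct monomials in them have distinct leading exponents, so these elements are algebraically independent over $\k$. Thus $S$ spans a subspace of $\mathbb Q^l$ of dimension at most $r$, and a point of $S$ is determined by a fixed set of at most $r$ of its coordinates. Consequently at most $t^r$ leading exponents occur in $G_{<t}$. Filter $G_{<t}$ by leading exponent. The leading coefficient embeds each successive quotient in $\k'$, so $h(t)\leq[\k':\k]\,t^r$.
\end{proof}

\begin{corollary}\label{abh}
We have $\grk(\phi)\leq\dim(A/\Ker(\phi))$.
\end{corollary}

\begin{proof}
The ring $A/I_t$ is a quotient of $A/(\Ker(\phi)+\m_A^t)$. Compare the growth of their dimensions.
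\end{proof}

\section{Changing the ground field}\label{section-field}

The two lemmas below will allow us to assume that $A$ is complete and that $[\k:\k^p]$ is finite. For a field extension $L$ of $\k$, we put
$$A_L:=\varprojlim_t\,(A/\m_A^t)\otimes_\k L .$$
We define $B_L$ likewise, and $\phi_L:A_L\lgw B_L$ is the induced map. Note that $\phi_\k=\wdh\phi$.

\begin{lemma}\label{basechange}
Suppose that $L':=\k'\otimes_\k L$ is a field. Then $A_L$ and $B_L$ are complete local $L$-algebras, $B_L$ is regular, and $\phi_L$ has the same functions $H$, $h$ and $\beta$ as $\phi$ (dimensions being taken over $L$). In particular $\dim(A_L)=\dim(A)$ and $\grk(\phi_L)=\grk(\phi)$.
\end{lemma}

\begin{proof}
The ring $(A/\m_A)\otimes_\k L$ is a subring of $L'$ and is finite over $L$, so it is a field. Hence $A_L$ is the completion of $A\otimes_\k L$ at a finitely generated maximal ideal. Such a completion is a complete Noetherian local ring, with the same quotients by the powers of the maximal ideal \cite[Tags 05GG, 05GH]{St}. Thus
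$$A_L/\m_{A_L}^t=(A/\m_A^t)\otimes_\k L,$$
and $H$ is unchanged. The same holds for $B$, so the graded ring of $B_L$ is $L'[y]$ and $B_L$ is regular.

Given $t$ and $n$, choose $j>\max(t,n)$ and consider the linear maps
$$u:A/\m_A^j\lgw B/\m_B^t,\qquad v:A/\m_A^j\lgw A/\m_A^{n+1}.$$
Then $h(t)$ is the rank of $u$. Moreover $\beta(n)<t$ means that $I_t\subset\m_A^{n+1}$, that is, $\Ker(u)\subset\Ker(v)$. Tensoring with $L$ changes neither the rank nor the truth of this inclusion, so $h$ and $\beta$ are unchanged. The last assertion follows from the growth of $H$ and $h$.
\end{proof}

\begin{lemma}\label{field}
If $\k$ has characteristic $p>0$, then it has an extension $L$ such that $\k'\otimes_\k L$ is a field and $[L:L^p]<\infty$.
\end{lemma}

\begin{proof}
Among the extensions $L$ of $\k$ inside an algebraic closure for which $L':=\k'\otimes_\k L$ is a field, choose a maximal one by Zorn's lemma. If some $\lambda\in L$ were not a $p$-th power in $L'$, then
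$$\k'\otimes_\k L(\lambda^{1/p})=L'[T]/(T^p-\lambda)$$
would be a field, contrary to maximality. So $L\subset (L')^p$, and
$$[L:L^p]\leq[(L')^p:L^p]=[L':L]<\infty.\qedhere$$
\end{proof}

\section{Linear Chevalley's lemma}\label{section-Chevalley}

We start from Chevalley's qualitative statement, and recall its proof.

\begin{theorem}[{\cite[Lemma 7]{Ch}}]\label{chevalley}
If $A$ is complete and $\phi$ is injective, then $\beta(n)<\infty$ for all $n$.
\end{theorem}

\begin{proof}
The images of the ideals $I_t$ in the Artinian ring $A/\m_A^n$ are equal, for large $t$, to an ideal $J_n$. The maps $J_{n+1}\lgw J_n$ are onto. As $A$ is complete, any element of $J_n$ therefore lifts to an element of
$$\bigcap_{t,j}(I_t+\m_A^j)=\bigcap_tI_t=\Ker(\phi)=0.$$
So $J_n=0$, which means that $I_t\subset\m_A^n$ for large $t$.
\end{proof}

Here again is the quantitative statement that we want to prove.

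\begin{theorem}\label{main}
Suppose that $\k$ has characteristic $p>0$. For a homomorphism $\phi:A\lgw B$ of local $\k$-algebras, with $\wdh A$ a domain and $B$ regular, the two properties below are equivalent:
\begin{itemize}
\item[i)] $\grk(\phi)=\dim(A)$.
\item[ii)] For some real numbers $a$ and $b$, every non-zero $f\in A$ satisfies $\nu_{B}(\phi(f))\leq a\,\nu_{A}(f)+b$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
We first construct the expansion announced in the introduction.

\begin{lemma}\label{roots}
Suppose that $q:=[\k:\k^p]$ is finite, that $A$ is complete, that $\phi$ is injective and that $\grk(\phi)=\dim(A)$. Then there are non-zero elements $c,e_1,\dots,e_N$ of $A$ such that
$$cA\subset A^pe_1+\cdots+A^pe_N$$
and such that, for all $g_1,\dots,g_N\in A$,
\begin{equation}\label{orth}
\nu\Big(\sum_i g_i^pe_i\Big)=\min_i\big(p\,\nu(g_i)+\nu(e_i)\big).
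\end{equation}
\end{lemma}

\begin{proof}
Since $\phi$ is injective, $A$ is a domain. Put $K:=\Frac(A)$, $d:=\dim(A)$ and $N:=qp^d$. We claim that
\begin{equation}\label{degrees}
[K:K^p]=N=[F:F^p].
\end{equation}
If $E\subset E'$ is a finite extension of fields, computing $[E':E^p]$ through $E$ and through $(E')^p$ gives $[E':(E')^p]=[E:E^p]$.

Let $x_1,\dots,x_d$ be a system of parameters of $A$. As $A$ is complete and $A/(x_1,\dots,x_d)$ is finite over $\k$, the ring $A$ is a finite module over the power series ring $R:=\k[[x_1,\dots,x_d]]$ \cite[Theorem 8.4]{Ma}. The map $R\lgw A$ is injective because $\dim(A)=d$. Now $R$ is free of rank $N$ over $R^p$, with basis the products $\lambda x^\alpha$, where $\lambda$ runs through a basis of $\k$ over $\k^p$ and $0\leq\alpha_i<p$. This gives the first equality in (\ref{degrees}). It also shows that $A$ is finite over $R^p$, hence over $A^p$.

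The field $F$ is finitely generated over $\k$, being a subextension of the finitely generated extension $\k'(y)$. By Lemma \ref{trdeg} its transcendence degree is $d$. So it is finite over a rational function field $\k(z_1,\dots,z_d)$, and the same count gives the second equality.

The identity $w/z=wz^{p-1}/z^p$ shows that $G$ spans $F$ over $F^p$. We can therefore choose $e_1,\dots,e_N\in A$ such that $\ini(e_1),\dots,\ini(e_N)$ is a basis of $F$ over $F^p$. Take $g_1,\dots,g_N\in A$, not all zero, and let $\mu$ be the right-hand side of (\ref{orth}). The class of $\sum g_i^pe_i$ in $I_\mu/I_{\mu+1}$ is the sum of the terms $\ini(g_i)^p\ini(e_i)$ over the indices at which the minimum is attained. This sum is not zero, which proves (\ref{orth}).

In particular the $e_i$ are linearly independent over $A^p$, hence over $K^p$. By (\ref{degrees}) they form a basis of $K$ over $K^p$. Express finitely many generators of the $A^p$-module $A$ in this basis, and take for $c\in A^p$ a common denominator of the coefficients.
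\end{proof}

We now turn to the theorem itself.

\medskip
(I) Implication $ii)\Longrightarrow i)$.

We may take $a$ and $b$ to be positive integers. Then $I_{at+b}\subset\m_A^t$, so $H(t)\leq h(at+b)$ for all $t$. Proposition \ref{growth} gives $\dim(A)\leq\grk(\phi)$, and Corollary \ref{abh} gives the opposite inequality.

\medskip
(II) Implication $i)\Longrightarrow ii)$.

\medskip
\textbf{Step 1: $\beta$ is finite.}
By Lemma \ref{basechange} with $L=\k$, we have $\grk(\wdh\phi)=\dim(\wdh A)$. Corollary \ref{abh} then yields $\dim(\wdh A/\Ker(\wdh\phi))=\dim(\wdh A)$. Since $\wdh A$ is a domain, $\wdh\phi$ is injective. By Theorem \ref{chevalley} its Chevalley function, which is $\beta$, takes finite values.

\medskip
\textbf{Step 2: the ground field.}
Choose $L$ as in Lemma \ref{field}. By Lemma \ref{basechange}, $\phi_L$ satisfies $i)$ and has Chevalley function $\beta$. Because $\beta$ is finite, $\phi_L$ is injective, and so $A_L$ is a domain. Our goal concerns only $\beta$, so we may replace $\k$ by $L$ and $\phi$ by $\phi_L$. Lemma \ref{roots} now applies and provides $c,e_1,\dots,e_N$.

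\medskip
\textbf{Step 3: extracting a root.}
Put $C:=\max_i\nu(e_i)$. By the Artin--Rees lemma \cite[Theorem 8.5]{Ma}, there is $s\in\N$ such that $\m_A^t\cap cA\subset c\,\m_A^{t-s}$ for all $t\geq s$. As $A$ is a domain, it follows that $\nu_A(cf)\leq\nu_A(f)+s$ for all $f\in A$.

Let $f\neq0$ and write $cf=\sum g_i^pe_i$. Let $g$ be one of the $g_i$ for which $\nu_A(g_i)$ is smallest. Every term of the sum lies in $\m_A^{p\,\nu_A(g)}$, so
$$p\,\nu_A(g)\leq\nu_A(cf)\leq\nu_A(f)+s.$$
On the other hand, (\ref{orth}) gives
$$\nu(f)\leq\nu(cf)\leq p\,\nu(g)+C.$$
If $\nu_A(f)\leq pn+s$, the first line shows that $\nu_A(g)\leq n+2s/p\leq n+s$, and the second then bounds $\nu(f)$ by $p\,\beta(n+s)+C$. Therefore
\begin{equation}\label{rec}
\beta(pn+s)\leq p\,\beta(n+s)+C\qquad\text{for all }n\in\N.
\end{equation}

\medskip
\textbf{Step 4: iteration.}
Put $\gamma(n):=\beta(n+s)+C$. Since $p\geq2$, inequality (\ref{rec}) gives $\gamma(pn)\leq p\,\gamma(n)$, whence $\gamma(p^j)\leq p^j\gamma(1)$ for all $j$. Given $n\geq1$, choose $j$ with $n\leq p^j<pn$. Then
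$$\beta(n)\leq\gamma(p^j)\leq p\,\gamma(1)\,n.$$
Finally $\beta(0)=0$, since $\phi$ maps units to units, and $\gamma(1)$ is finite by Step 1. So $ii)$ holds with
$$a=p\,\big(\beta(s+1)+C\big),\qquad b=0.\qquad\Box$$

\medskip
We close with two remarks.

\begin{rmk}
If $i)$ holds, then for all non-zero $f,g\in A$ we get
$$\nu_A(fg)\leq\nu(fg)=\nu(f)+\nu(g)\leq a\,\big(\nu_A(f)+\nu_A(g)\big).$$
This is the inequality of Rees that is assumed in the proof of \cite[Lemma 4.5]{Ro}. For the ring $A$, it appears here as a consequence.
\end{rmk}

\begin{rmk}
Suppose that $[\k:\k^p]$ is finite, $A$ is complete and $\phi$ is injective, but that the rank is not maximal, as in the examples of Osgood type in \cite[Section 4]{Ro}. Then $\beta$ is still finite. However, the count made in Lemma \ref{roots} now gives
$$[K:K^p]=p^{\dim(A)-\grk(\phi)}\,[F:F^p],$$
so the $e_i$ no longer span $K$ over $K^p$. This is the only point at which the argument breaks down.
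\end{rmk}

\end{document}
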